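\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\ESOk}{\mathrm{ESO}_f(k\mbox{\rm-ary})}
\newcommand{\indk}{\FO(\bot_{\rm c})(k\mbox{\rm-ind})}
\newcommand{\inck}{\FO(\subseteq)(k\mbox{\rm-inc})}
\newcommand{\indep}[3]{#2\mathrel{\bot_{#1}}#3}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}

\title{A short proof of the arity theorem for independence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galliani, Hannula and Kontinen proved that, under lax semantics, independence logic with at most $k+1$ variables in each independence atom is equivalent to existential second-order logic with functions of arity at most $k$. We give a short proof of both directions. It rests on the observation that a true first-order sentence has a greatest evaluation by teams, and that this evaluation is first-order definable. The only result on team semantics that we use is the flatness of first-order formulas.
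\end{abstract}

\section{Introduction}

Independence logic \cite{GV} is a relative of dependence logic \cite{V}. Its formulas are evaluated on teams, that is, on sets of assignments, and it adds to first-order logic the atoms
\[
\indep{\vec x}{\vec y}{\vec z},
\]
which say that $\vec y$ and $\vec z$ vary independently once $\vec x$ is fixed. Its sentences have the same expressive power as existential second-order logic, $\ESO$. Galliani, Hannula and Kontinen \cite{GHK} showed that under lax semantics this correspondence holds arity by arity:
\begin{equation}\label{main}
\ESOk=\indk .
\end{equation}
On the left, all quantified functions and relations have arity at most $k$. On the right, each independence atom has at most $k+1$ distinct variables.

The difficulty lies in the translation into $\ESO$. The teams that arise in evaluating a sentence can have many more than $k$ variables, so they cannot be quantified. The proof in \cite{GHK}, which is the only earlier proof we know, first establishes a prenex normal form for independence logic. It then codes the atoms by symbols of low arity, and imposes a closure condition that couples two copies of the quantifier prefix. Finally it assembles a team from the plays of a winning strategy and verifies that the prefix generates this team.

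We show that the teams can simply be \emph{defined}. Coding the atoms leaves a first-order sentence. This sentence has a greatest evaluation, obtained by keeping at each subformula every available assignment that satisfies it. The translation says that these definable teams satisfy the original atoms. Its correctness comes down to one chain of inclusions, \eqref{sandwich} below. The prenex form for independence logic, the coupled prefixes and the game are not needed, and neither is locality. The other direction of \eqref{main} is deduced in \cite{GHK} from a theorem of Durand and Kontinen \cite{DK}. We prove it directly.

The argument draws on the following earlier work.
\begin{itemize}
\item The coding of an atom by two relations or by a function is taken, with a small change, from \cite{GHK}. That paper also splits teams maximally at the disjunctions of the quantifier-free part. The underlying decomposition of a relation into two projections goes back to Fagin \cite{F}.
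\item The closest precedent for our method is Galliani's work on upwards closed atoms \cite{Gup,Gsfo}. He replaces such atoms by $\top$ and makes maximal choices at disjunctions and existential quantifiers. Lemma~\ref{greatest} is a version of this idea. Independence atoms are not upwards closed. Our point is that maximal choices are still harmless for them if $\top$ is replaced by a formula that fixes the values available to the variables of the atom.
\item R\"onnholm \cite{R} gave a compositional, arity-preserving translation of inclusion and exclusion atoms into $\ESO$, with a relation variable for each occurrence of an atom. His result includes Corollary~\ref{inclusion}.
\item Proposition~\ref{lower} follows the plan of \cite{DK}, which is to give each quantified function a single tuple of arguments. We reach this form with one explicit formula, by the familiar device of comparing values at equal arguments.
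\end{itemize}

Section 2 fixes the definitions. Section 3 proves \eqref{main} and then obtains the corresponding upper bound for inclusion logic from the same argument.

\section{Preliminaries}

\subsection{Team semantics}

As in \cite{GHK}, structures have at least two elements, and formulas evaluated on teams are in negation normal form. Structures may be finite or infinite, and vocabularies may contain function symbols.

A \emph{team} over a structure $\M$ with universe $M$ is a set $X$ of assignments $s\colon V\to M$, where the \emph{domain} $V$ is a finite set of variables. We put $X(\vec v)=\{s(\vec v):s\in X\}$. If $H$ assigns a nonempty subset of $M$ to each $s\in X$, we put
\[
X[H/v]=\{s[m/v]: s\in X,\ m\in H(s)\},
\]
and we write $X[M/v]$ when $H$ has the constant value $M$. Ordinary satisfaction by a single assignment is written $\M\models_s\phi$.

\begin{defi}[Lax semantics]\label{lax}
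The relation $\M\models_X\phi$ is given by these rules.
\begin{itemize}
\item For a first-order literal $\lambda$, $\M\models_X\lambda$ iff $\M\models_s\lambda$ for all $s\in X$.
\item $\M\models_X\theta\wedge\eta$ iff $\M\models_X\theta$ and $\M\models_X\eta$.
\item $\M\models_X\theta\vee\eta$ iff $\M\models_Y\theta$ and $\M\models_Z\eta$ for some $Y,Z$ with $Y\cup Z=X$.
\item $\M\models_X\forall v\,\theta$ iff $\M\models_{X[M/v]}\theta$.
\item $\M\models_X\exists v\,\theta$ iff $\M\models_{X[H/v]}\theta$ for some $H$ as above.
\end{itemize}
For a sentence $\phi$, $\M\models\phi$ means $\M\models_{\{\emptyset\}}\phi$.
\end{defi}

The following standard fact is a direct induction on formulas. In particular, it says that the two meanings of $\M\models\phi$ agree for first-order sentences.

\begin{prop}[Flatness \cite{V,Ginc}]
If $\phi$ is first-order, then $\M\models_X\phi$ iff $\M\models_s\phi$ for all $s\in X$.
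\end{prop}

\subsection{Dependencies in team semantics}

\begin{defi}\label{atoms}
Let $\vec x,\vec y,\vec z$ be tuples of variables, which may overlap and contain repetitions.
\begin{itemize}
\item $\M\models_X\indep{\vec x}{\vec y}{\vec z}$ iff for all $s,s'\in X$ with $s(\vec x)=s'(\vec x)$ there is $s''\in X$ with $s''(\vec x\vec y)=s(\vec x\vec y)$ and $s''(\vec z)=s'(\vec z)$.
\item For $|\vec x|=|\vec y|$, $\M\models_X\vec x\subseteq\vec y$ iff $X(\vec x)\subseteq X(\vec y)$.
\end{itemize}
Adding the first kind of atom to first-order logic gives independence logic $\FO(\bot_{\rm c})$. Adding the second gives inclusion logic $\FO(\subseteq)$.
\end{defi}

We need a name for the teams that witness the truth of a sentence. They correspond to the nondeterministic winning strategies of \cite{Ginc,Gr}. From now on, a subformula always means an occurrence of a subformula.

\begin{defi}\label{evaluation}
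An \emph{evaluation} of a sentence $\phi$ in $\M$ attaches a team $X_\psi$ to each subformula $\psi$, so that $X_\phi=\{\emptyset\}$ and
\begin{itemize}
\item $\M\models_{X_\psi}\psi$, if $\psi$ is a literal or one of the atoms above;
\item $X_\theta=X_\eta=X_\psi$, if $\psi=\theta\wedge\eta$;
\item $X_\theta\cup X_\eta=X_\psi$, if $\psi=\theta\vee\eta$;
\item $X_\theta=X_\psi[M/v]$, if $\psi=\forall v\,\theta$;
\item $X_\theta=X_\psi[H/v]$ for some $H$, if $\psi=\exists v\,\theta$.
\end{itemize}
The domain of $X_\psi$ is the set $V_\psi$ of variables quantified above $\psi$.
\end{defi}

This is just Definition~\ref{lax} unfolded. Thus $\M\models\phi$ iff $\phi$ has an evaluation in $\M$, and in any evaluation each $X_\psi$ satisfies $\psi$.

\section{The expressive power of arity fragments}

\begin{defi}
Let $k\geq 0$.
\begin{enumerate}
\item $\indk$ consists of the $\FO(\bot_{\rm c})$-sentences whose independence atoms each have at most $k+1$ distinct variables.
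\item $\inck$ consists of the $\FO(\subseteq)$-sentences whose atoms $\vec x\subseteq\vec y$ all have $|\vec x|\le k$.
\item $\ESOk$ consists of the sentences $\exists\vec P\,\sigma$, where $\sigma$ is first-order and $\vec P$ lists function and relation symbols of arity at most $k$.
\end{enumerate}
\end{defi}

Nullary symbols are allowed. We write $\mathcal L\le\mathcal L'$ if each sentence of $\mathcal L$ has the same models as some sentence of $\mathcal L'$, and $\mathcal L=\mathcal L'$ if this holds in both directions.

\subsection{From $\ESO$ to independence logic}

\begin{prop}\label{lower}
$\ESOk\le\indk$.
\end{prop}

\begin{proof}
Since $|M|\ge2$, a quantified relation $R$ can be traded for two quantified functions $g,h$ of the same arity, by writing $g(\vec t\,)=h(\vec t\,)$ for $R(\vec t\,)$. So consider $\Phi=\exists f_1\ldots\exists f_n\,\sigma_0$, where $\sigma_0$ is a first-order sentence in prenex form with prefix $\vec Q\vec x$. Name the terms that begin with some $f_i$ by new variables $y_j$, innermost terms first. This turns $\sigma_0$ into the equivalent sentence
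\[
\vec Q\vec x\,\exists\vec y\,\Bigl(\theta\wedge\bigwedge_j f_{i_j}(\vec t_j)=y_j\Bigr),
\]
where $\theta$ is quantifier-free and no $f_i$ occurs in $\theta$ or in any $\vec t_j$. For each $i$ take new distinct variables $\vec u_i,v_i$, with $|\vec u_i|$ the arity of $f_i$. Then $\sigma_0$ is also equivalent to
\begin{align*}
\sigma:={}&\vec Q\vec x\,\exists\vec y\;\forall\vec u_1\ldots\forall\vec u_n\,\exists v_1\ldots\exists v_n\\
&\quad\Bigl(\theta\wedge\bigwedge_j(\vec u_{i_j}=\vec t_j\to v_{i_j}=y_j)\wedge\bigwedge_i f_i(\vec u_i)=v_i\Bigr),
\end{align*}
because $f(\vec t\,)=y$ is equivalent to $\forall\vec u\,(\vec u=\vec t\to f(\vec u)=y)$. So far all equivalences are classical, and each $f_i$ now occurs exactly once.

Write $\sigma$ in negation normal form, and obtain $\phi\in\indk$ by replacing each conjunct $f_i(\vec u_i)=v_i$ by $\indep{\vec u_i}{v_i}{v_i}$. A team satisfies this atom iff any two of its members that agree on $\vec u_i$ agree on $v_i$. That is the case iff the team satisfies $f_i(\vec u_i)=v_i$ for some interpretation of $f_i$. Since $f_i$ occurs nowhere else, $\phi$ has an evaluation in $\M$ iff $\sigma$ has one in some expansion $(\M,f_1,\ldots,f_n)$. By flatness, this means that $\M\models\Phi$.
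\end{proof}

\subsection{From independence logic to $\ESO$}

Call $\indep{\vec x}{\vec y}{\vec z}$ \emph{trivial} if $\vec x$ contains all variables of $\vec y$ or all variables of $\vec z$. A trivial atom holds in every team: take $s''=s'$ or $s''=s$, respectively. For the other atoms, symbols of arity at most $k$ describe the values of the variables exactly.

\begin{lem}\label{code}
Let $\alpha$ be a nontrivial independence atom, and let $\vec v$ list its distinct variables, where $|\vec v|\le k+1$. There is a conjunction $\rho(\vec v)$ of first-order atoms, in new symbols of arity at most $k$, with the following property. Whenever $\M\models_X\alpha$, the new symbols can be interpreted so that $\rho$ defines the relation $X(\vec v)$.
\end{lem}

\begin{proof}
Let $\alpha$ be $\indep{\vec x}{\vec y}{\vec z}$. Choose variables $a$ in $\vec y$ and $b$ in $\vec z$, both outside $\vec x$ and possibly equal, and let $\vec w$ list the other variables of $\alpha$. Suppose that $\M\models_X\alpha$ and that $s,s'\in X$ agree on $\vec w$. Then they agree on $\vec x$. The assignment $s''\in X$ provided by $\alpha$ agrees with $s$ or with $s'$ on each variable of $\alpha$, and so
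\[
s''(\vec w)=s(\vec w),\qquad s''(a)=s(a),\qquad s''(b)=s'(b).
\]
If $a$ and $b$ are different variables, this shows that $X(\vec v)$ is defined by
\[
\rho:=S(\vec wa)\wedge T(\vec wb),
\]
with $S=X(\vec wa)$ and $T=X(\vec wb)$. If they are the same variable, it shows that $s(a)=s'(a)$, so that $X(\vec v)$ is defined by
\[
\rho:=S(\vec w)\wedge f(\vec w)=a,
\]
with $S=X(\vec w)$ and a suitable $f$. In both cases the new symbols have arity $|\vec v|-1$.
\end{proof}

The second lemma concerns first-order logic alone.

\begin{lem}\label{greatest}
Let $\sigma$ be a first-order sentence. For its subformulas $\psi$ there are first-order formulas $\gamma_\psi$, with free variables in $V_\psi$, such that in every model $\M$ of $\sigma$ the teams
\[
G_\psi=\{s\colon V_\psi\to M \mid \M\models_s\gamma_\psi\}
\]
form an evaluation of $\sigma$, and $X_\psi\subseteq G_\psi$ for every evaluation $(X_\psi)$ of $\sigma$ in $\M$.
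\end{lem}

\begin{proof}
Put $\gamma_\sigma:=\sigma$, so that $G_\sigma=\{\emptyset\}$. For an immediate subformula $\theta$ of $\psi$, put
\[
\gamma_\theta:=
\begin{cases}
\gamma_\psi\wedge\theta & \text{if $\psi$ is a conjunction or a disjunction,}\\
(\exists v\,\gamma_\psi)\wedge\theta & \text{if $\psi$ is $\forall v\,\theta$ or $\exists v\,\theta$.}
\end{cases}
\]
(The quantifier in $\exists v\,\gamma_\psi$ is vacuous unless $v$ is being quantified again.) Thus $G_\theta$ consists of those members of $G_\psi$, respectively of $G_\psi[M/v]$, that satisfy $\theta$.

By construction, every $s\in G_\psi$ satisfies $\psi$. This gives the condition of Definition~\ref{evaluation} at literals. It also shows that nothing is discarded at $\wedge$ and $\forall$, that at $\vee$ each $s$ is kept on at least one side, and that at $\exists$ the set $H(s)=\{m:\M\models_{s[m/v]}\theta\}$ is nonempty. Hence $(G_\psi)$ is an evaluation.

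In any evaluation, $X_\theta$ is contained in $X_\psi$, respectively in $X_\psi[M/v]$, and its members satisfy $\theta$ by flatness. So $X_\psi\subseteq G_\psi$ implies $X_\theta\subseteq G_\theta$, and the last claim follows from $X_\sigma=G_\sigma$.
\end{proof}

\begin{prop}\label{upper}
$\indk\le\ESOk$.
\end{prop}

\begin{proof}
Let $\phi\in\indk$. Replace its trivial atoms by $\forall v\,(v=v)$, and let $\alpha_1,\ldots,\alpha_m$ be the remaining occurrences of independence atoms. Obtain a first-order sentence $\sigma$ by replacing each $\alpha_i$ by the formula $\rho_i(\vec v_i)$ of Lemma~\ref{code}, using different new symbols for different $i$. Let $\vec P$ list all these symbols. Let $\gamma_i$ and $G_i$ be the formula and the team that Lemma~\ref{greatest} attaches to the subformula $\rho_i$ of $\sigma$.

Since $G_i$ is definable, ``$G_i$ satisfies $\alpha_i$'' is expressed by a first-order sentence $A_i$. Explicitly, if $\alpha_i$ is $\indep{\vec x}{\vec y}{\vec z}$, the tuple $\vec u$ lists the domain of $G_i$, and primes denote new copies of variables, then $A_i$ is
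\[
\forall\vec u\,\forall\vec u\,'\Bigl(\gamma_i(\vec u)\wedge\gamma_i(\vec u\,')\wedge\vec x=\vec x\,'\to
\exists\vec u\,''\bigl(\gamma_i(\vec u\,'')\wedge\vec x\,''\vec y\,''=\vec x\vec y\wedge\vec z\,''=\vec z\,'\bigr)\Bigr).
\]
The sentence
\[
\Phi:=\exists\vec P\,(\sigma\wedge A_1\wedge\dots\wedge A_m)
\]
belongs to $\ESOk$. We claim that $\M\models\phi$ if and only if $\M\models\Phi$.

\emph{Only if.} Take an evaluation of $\phi$, and let $X_i$ be its team at $\alpha_i$. By Lemma~\ref{code}, we can interpret $\vec P$ so that each $\rho_i$ defines $X_i(\vec v_i)$. Attaching $X_i$ to $\rho_i$ and to its conjuncts, and keeping all other teams, gives an evaluation of $\sigma$. So $\sigma$ is true, and $X_i\subseteq G_i$ by Lemma~\ref{greatest}. On the other hand, every member of $G_i$ satisfies $\rho_i$. Therefore
\begin{equation}\label{sandwich}
X_i(\vec v_i)\subseteq G_i(\vec v_i)\subseteq X_i(\vec v_i).
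\end{equation}
By Definition~\ref{atoms}, whether a team $Y$ satisfies $\alpha_i$ depends only on $Y(\vec v_i)$. Hence $G_i$ satisfies $\alpha_i$, and $A_i$ is true.

\emph{If.} Interpret $\vec P$ so that $\sigma$ and all $A_i$ are true. By Lemma~\ref{greatest}, $(G_\psi)$ is an evaluation of $\sigma$, and by $A_i$ its team at $\rho_i$ satisfies $\alpha_i$. Putting each $\alpha_i$ back in place of $\rho_i$ therefore turns it into an evaluation of $\phi$.
\end{proof}

\begin{thm}[\cite{GHK}]
For every $k\ge0$, $\ESOk=\indk$.
\end{thm}

\begin{proof}
Combine Propositions~\ref{lower} and~\ref{upper}.
\end{proof}

The same argument gives the bound for inclusion logic, which is stated for $k\ge2$ in \cite{GHK} and for all $k\ge1$ in \cite{R}.

\begin{cor}\label{inclusion}
For every $k\ge1$, $\inck\le\ESOk$.
\end{cor}

\begin{proof}
Repeat the proof of Proposition~\ref{upper}. For an atom $\alpha_i=(\vec x\subseteq\vec y)$, take $\rho_i:=S_i(\vec x)$ and let $A_i$ be the first-order sentence saying that $G_i(\vec x)\subseteq G_i(\vec y)$. In the ``only if'' part, interpret $S_i$ as $X_i(\vec x)$ and replace \eqref{sandwich} by
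$G_i(\vec x)\subseteq X_i(\vec x)\subseteq X_i(\vec y)\subseteq G_i(\vec y)$.
\end{proof}

\section*{Conclusion}

Under lax semantics, the only second-order information needed to verify a sentence is the relation that reaches each of its dependency atoms. Suitable teams for all subformulas are first-order definable from these relations. The arity of the translation is therefore determined by the cost of describing a relation that satisfies a single atom, and Lemma~\ref{code} bounds this cost for independence atoms.

Laxness is essential in Lemma~\ref{greatest}, where an assignment may go to both sides of a disjunction and may receive several existential witnesses. The argument does not apply to strict semantics, under which a greatest evaluation need not exist.

\end{document}
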